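\documentclass[final]{elsarticle}
\usepackage[top=2.5cm, bottom=2.5cm, left=3.2cm, right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\trace}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\begin{frontmatter}

\title{THE MATRIX FORM OF TALAGRAND'S\\ CONVEX CONCENTRATION INEQUALITY\\ AND ITS APPLICATIONS TO SPECTRUM ESTIMATES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Talagrand's inequality gives Gaussian tails for convex Lipschitz functions of independent bounded variables. We determine what is left of it for $n\times n$ Hermitian matrix functions $F$ that are convex in the Loewner order and satisfy $\sum_i(\partial_iF)^2\preceq I_n$. The natural analogue, with fluctuations of order $\sqrt{\ln n}$, is false. We prove instead that $\E\trace[(F-\E F)^4]\le Cn$, and that nothing more is true: up to a constant factor, every sequence $s_1\ge\dots\ge s_n\ge0$ with $\sum_js_j^4\le n$ bounds from below the singular values of $F-\E F$ for some such $F$. We then find the worst-case order of the sum of the $k$ largest (or smallest) eigenvalues of $F-\E F$. When $k\le n/2$ and $n/k$ is at most polynomial in the number $m$ of variables, this order is $k\min\{(n/k)^{1/4},m^{1/6}\}$.
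\end{abstract}

\begin{keyword}
convex concentration, concavity of matrix functions, trace inequality, Efron--Stein inequality, random matrices, spectrum estimates.
\MSC[2020] 60B20, 60E15, 15A42, 47A63.
\end{keyword}

\end{frontmatter}

\section{Introduction}

Convexity of matrix functions is the engine of matrix concentration. Ahlswede and Winter \cite{AW} bounded a sum of independent random matrices in terms of the sum of the norms of their variances. Using Lieb's theorem \cite{Lieb}, Tropp \cite{Tropp12} replaced this quantity by the norm of the sum of the variances, which is often far smaller. Huang \cite{Huang} extended Lieb's theorem to $k$-traces and obtained the corresponding estimates for sums of $k$ eigenvalues. For independent signs $x_i$ and $n\times n$ Hermitian matrices $A_i$, his master bound gives
\begin{equation}\label{eq:linear}
\sum_{i}A_i^2\preceq I_n\quad\Longrightarrow\quad
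\E\,\frac1k\sum_{j=1}^k\lambda_j\Big(\sum_{i}x_iA_i\Big)\le\sqrt{2\ln(en/k)} .
\end{equation}
Independent sums are now understood much more finely, through free probability and Gaussian comparison \cite{BBvH,BvH,Tropp26}.

Many random matrices of interest are not sums. The inverse of a grounded graph Laplacian, for instance, is a convex function of the edge weights, and a Schur complement is a concave one. For scalar functions, the passage from linear to convex costs nothing. By Talagrand's inequality \cite{Tal88,Tal95,Ledoux}, a convex $1$-Lipschitz function of independent variables in $[-1,1]$ has Gaussian tails, however many variables there are. This leads to the question studied here. Does \eqref{eq:linear} survive when the sum is replaced by $F-\E F$, where $F$ is a convex matrix function and
\begin{equation}\label{eq:gradient}
\sum_i\big(\partial_iF(x)\big)^2\preceq I_n\quad\text{for all }x\,?
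\end{equation}

The existing nonlinear theory does not decide this. The matrix Efron--Stein inequalities of Paulin, Mackey and Tropp \cite{PMT} need control of finite differences. Matrix Poincar\'e inequalities \cite{ABY,HTP,GKS}, curvature conditions \cite{HTS} and complete entropy inequalities \cite{Ercan} yield bounds in terms of the Dirichlet form of a Markov process. For random signs, that form also involves finite differences. In the scalar case, convexity turns differences into derivatives, because $0\le a\le b$ implies $a^2\le b^2$. For matrices this step fails. What is known to survive is a bound on the trace of the variance, as in Cheng and Hsieh \cite{CH}. This bound, or the scalar inequality combined with a net, gives only $\E\|F-\E F\|\le C\sqrt n$. We know of no earlier result that narrows the gap between $\sqrt{\ln n}$ and $\sqrt n$.

We show that the answer is $n^{1/4}$. More precisely, the eigenvalue distribution of $F-\E F$ has a bounded fourth moment, and up to constants this is the only restriction on its tail. This determines the worst-case fluctuation in every unitarily invariant norm. Under the Ahlswede--Winter type hypothesis $\sum_i\|\partial_iF\|^2\le1$, the order $\sqrt{\ln n}$ does hold (Section \ref{sec:app}). So the improvement that Lieb's theorem provides for sums has no counterpart for convex functions.

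Both halves of the result come from one observation. Convexity places a finite difference $\Delta$ between $-C$ and $C$, where $C$ is built from derivatives. A $2\times2$ matrix with off-diagonal entries $\sqrt{ab}$ lies between $\pm\,\mathrm{diag}(a,b)$, so a difference can be as large as the geometric mean of two very different derivatives. A trace inequality shows that it is no larger, and this gives the fourth moment bound. An explicit construction shows that the geometric mean is attained.

\subsection*{Outline}
Section \ref{sec:main} fixes the notation and states the results. Section \ref{sec:prep} collects the tools. In Section \ref{sec:proof} we prove the fourth moment bound and its converse. Section \ref{sec:app} treats eigenvalue sums, including their dependence on the number of variables, and compares the estimates with earlier ones.

\section{Notations and main results}\label{sec:main}

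\subsection{General conventions}
We write $\HH_n$ for the $n\times n$ Hermitian matrices, $\HH_n^+$ for the positive semi-definite ones, and $\preceq$ for the Loewner order. For $A\in\HH_n$, the eigenvalues are $\lambda_1(A)\ge\dots\ge\lambda_n(A)$, the singular values are $\sigma_1(A)\ge\dots\ge\sigma_n(A)$, and $|A|=(A^2)^{1/2}$. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$. The Euclidean norm of a vector is $|\cdot|$. We put
\[
\Lambda_k(A)=\frac1k\sum_{j=1}^k\lambda_j(A),
\]
so that $-\Lambda_k(-A)$ is the average of the $k$ smallest eigenvalues. By Ky Fan's maximum principle, $\Lambda_k$ is convex, subadditive and monotone.

Let $\CC(m,n)$ be the class of continuously differentiable functions $F:[-1,1]^m\to\HH_n$ that are convex,
\[
F\big((1-t)x+ty\big)\preceq(1-t)F(x)+tF(y),\qquad 0\le t\le1,
\]
and satisfy
\[
\Gamma_F(x):=\sum_{i=1}^m\big(\partial_iF(x)\big)^2\preceq I_n,\qquad x\in[-1,1]^m .
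\]
Concave functions are covered by changing the sign. Inside an expectation, $x=(x_1,\dots,x_m)$ has independent coordinates in $[-1,1]$, with arbitrary distributions unless stated otherwise. We write
\[
Z=F(x)-\E F(x).
\]
\emph{Random signs} are independent and uniform on $\{-1,1\}$. The letters $c,C$ denote positive universal constants. We have not optimized numerical constants.

\subsection{Main results}

The first theorem is the matrix form of the convex concentration inequality. It does not involve the number of variables.

\begin{thm}[\textbf{Matrix Convex Concentration}]\label{thm:upper}
For every $F\in\CC(m,n)$,
\begin{equation}\label{eq:four}
\big(\E\trace[Z^4]\big)^{1/4}\le8\,\big(\E\trace[\Gamma_F(x)]\big)^{1/4}\le8\,n^{1/4}.
\end{equation}
\end{thm}

The second theorem shows that no stronger bound on the size of the eigenvalues is possible.

\begin{thm}[\textbf{Converse}]\label{thm:converse}
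Let $s_1\ge\dots\ge s_n\ge0$ satisfy $\sum_js_j^4\le n$. There exist $m$ and a smooth $F\in\CC(m,n)$ such that, for random signs $x$, every realization satisfies
\[
\sigma_j(Z)\ge s_j/900,\qquad 1\le j\le n .
\]
\end{thm}

\begin{corollary}\label{cor:norms}
Let $\nu$ be a unitarily invariant norm on $n\times n$ matrices, and let $\varrho=\max\{\nu(A):A\in\HH_n,\ \trace[A^4]\le n\}$. Then
\[
\varrho/900\le\sup\E\,\nu(Z)\le8\varrho,
\]
where the supremum is over all $m$, all $F\in\CC(m,n)$ and all product distributions.
\end{corollary}

\begin{proof}
We have $\nu(Z)\le\varrho\,(\trace[Z^4]/n)^{1/4}$, so Theorem \ref{thm:upper} gives the upper bound. The norm $\nu$ is monotone in the singular values, so Theorem \ref{thm:converse} gives the lower bound.
\end{proof}

In particular, the worst-case order of $\E\|Z\|$ is $n^{1/4}$, and $\frac1n\E\trace[|Z|^q]$ is bounded independently of $m$ and $n$ exactly when $q\le4$. None of the classical special cases hints at this behavior.
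\begin{itemize}
\item If $n=1$, then $Z$ has Gaussian tails by Talagrand's inequality.
\item If $F$ is diagonal, then $\E\|Z\|\le C\sqrt{\ln(2n)}$ by a union bound.
\item If $F$ is affine, then the same bound follows from Lieb's theorem.
\end{itemize}

As an application we estimate sums of eigenvalues. A second exponent appears when the number of variables is limited. For $1\le k\le n/2$, put
\begin{equation}\label{eq:omega}
\ell=\ln\frac nk,\qquad
\omega(m,n,k)=\min\bigg\{\Big(\frac nk\Big)^{1/4},\ m^{1/6}\Big(1+\frac{\ell}{\ln(2m)}\Big)^{1/3}\bigg\}.
\end{equation}

\begin{thm}\label{thm:spectrum}
Let $1\le k\le n/2$. The following statements hold for either choice of sign.
\begin{itemize}
\item[(a)] For every $F\in\CC(m,n)$,
\[
\E\Lambda_k(\pm Z)\le8\min\big\{(n/k)^{1/4},\ m^{1/6}\ell^{1/3}\big\}.
\]
\item[(b)] If $\ell\le m^{1/5}$, then $\E\Lambda_k(\pm Z)\le C\,\omega(m,n,k)$ for every $F\in\CC(m,n)$.
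\item[(c)] If $\ell\le m$, there is $F\in\CC(m,n)$ such that, for random signs, every realization satisfies $\Lambda_k(\pm Z)\ge c\,\omega(m,n,k)$.
\end{itemize}
Moreover, for every $F\in\CC(m,n)$ and $t\ge0$,
\begin{equation}\label{eq:tail}
\mathbb P\big\{\Lambda_k(Z)\ge\E\Lambda_k(Z)+t\big\}\le e^{-t^2/8}.
\end{equation}
\end{thm}

Thus $\omega(m,n,k)$ is the exact worst-case order whenever $n/k\le\exp(m^{1/5})$.

\section{Preparations}\label{sec:prep}

\subsection{Convex matrix functions}
We often use that squaring is operator convex: $(\E A)^2\preceq\E A^2$ for a random Hermitian matrix $A$. Let $F\in\CC(m,n)$. Applying scalar convexity to $u^*Fu$ for each vector $u$ gives Jensen's inequality for $F$, and also
\begin{equation}\label{eq:tangent}
F(x)-F(y)\preceq\sum_{i=1}^m(x_i-y_i)\,\partial_iF(x).
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lip}
\Big\|\sum_{i=1}^ma_i\,\partial_iF(x)\Big\|\le|a|,\qquad a\in\mathbb R^m .
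\end{equation}
Hence $F$ is $1$-Lipschitz for the operator norm, and $\|Z\|\le2\sqrt m$.

We say that a bounded measurable $G:[-1,1]^m\to\HH_n$ has \emph{dominated differences} if there are measurable $B_i:[-1,1]^m\to\HH_n^+$ such that
\begin{equation}\label{eq:dom}
\sum_{i=1}^mB_i(x)^2\preceq I_n,\qquad G(x)-G(y)\preceq2B_i(x)\ \text{ whenever $x,y$ differ only in coordinate $i$}.
\end{equation}
By \eqref{eq:tangent}, every $F\in\CC(m,n)$ has this property with $B_i=|\partial_iF|$.

Let $x'$ be an independent copy of $x$, and let $x^{(i)}$ be $x$ with $x_i$ replaced by $x_i'$. For $G$ as in \eqref{eq:dom}, write
\[
\Delta_i=G(x)-G(x^{(i)}),\qquad B_i=B_i(x),\qquad B_i'=B_i(x^{(i)}),\qquad C_i=2(B_i+B_i').
\]
Then $-2B_i'\preceq\Delta_i\preceq2B_i$, and therefore
\begin{equation}\label{eq:sandwich}
-C_i\preceq\Delta_i\preceq C_i,\qquad\|\Delta_i\|\le2 .
\end{equation}
Exchanging $x_i$ and $x_i'$ preserves the joint law. It changes the sign of $\Delta_i$, exchanges $B_i$ and $B_i'$, and fixes $C_i$. We refer to this as \emph{symmetry}.

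\subsection{A trace inequality}
For $W\in\HH_n$ and $B\in\HH_n^+$ define
\[
N(W,B)=\|B^{1/2}WB^{1/2}\|_2=\big(\trace[WBWB]\big)^{1/2}.
\]
This is a seminorm in $W$, and it is monotone in $W$ on $\HH_n^+$. If $W\in\HH_n^+$, then $N(W,B)=N(B,W)$, so it is also subadditive and positively homogeneous in $B$. We have
\begin{equation}\label{eq:N}
N(W,B)^2\le\trace[W^2B^2],\qquad N(W,B)\le\|B\|\,\|W\|_2,\qquad N(I_n,B)=\|B\|_2 ,
\end{equation}
where the first bound is the Cauchy--Schwarz inequality. The next lemma replaces the scalar step of squaring an inequality.

\begin{lemma}\label{lem:trace}
If $-B\preceq\Delta\preceq B$ and $W,W'\in\HH_n^+$, then
\[
\trace[\Delta W\Delta W']\le N(W,B)\,N(W',B).
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $B$ is invertible. Then $U=B^{-1/2}\Delta B^{-1/2}$ satisfies $\|U\|\le1$, and
\[
\trace[\Delta W\Delta W']=\trace\big[U(B^{1/2}WB^{1/2})\,U(B^{1/2}W'B^{1/2})\big].
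\]
Apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Variance and Laplace transform bounds}
Applied entry by entry, the Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives
\begin{equation}\label{eq:ES}
\E\|Y(x)-\E Y(x)\|_2^2\le\frac12\sum_{i=1}^m\E\|Y(x)-Y(x^{(i)})\|_2^2
\end{equation}
for every bounded matrix-valued function $Y$. For nonnegative random variables $a_1,\dots,a_m$ we abbreviate
\[
\langle a_i\rangle=\Big(\sum_{i=1}^m\E a_i^2\Big)^{1/2}.
\]
This quantity satisfies the triangle inequality, and $\sum_i\E a_ib_i\le\langle a_i\rangle\langle b_i\rangle$.

For a bounded random $A\in\HH_n$ and $\theta>0$, two applications of Jensen's inequality give
\begin{equation}\label{eq:laplace}
\E\Lambda_k(A)\le\frac1\theta\ln\Big(\frac1k\,\E\trace\big[e^{\theta A}\big]\Big).
\end{equation}
We also need the affine case. For independent bounded Hermitian matrices $X_i$, Lieb's theorem implies $\E\trace\exp(\sum_iX_i)\le\trace\exp(\sum_i\ln\E e^{X_i})$ \cite{Tropp12}. Suppose that the $\xi_i$ are independent and centered, each with values in an interval of length $2$, and that $\sum_iA_i^2\preceq I_n$. Hoeffding's lemma gives $\ln\E e^{\theta\xi_iA_i}\preceq\theta^2A_i^2/2$. Optimizing \eqref{eq:laplace} over $\theta$ then yields
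\begin{equation}\label{eq:hoeffding}
\E\Lambda_k\Big(\sum_i\xi_iA_i\Big)\le\sqrt{2\ln(n/k)} .
\end{equation}

\section{Proof of the matrix convex concentration theorem}\label{sec:proof}

We begin with the upper bound. The proof uses convexity only through \eqref{eq:dom}, so it also applies to functions that are convex in each variable separately.

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:upper}}]
Use the notation of Section \ref{sec:prep} with $G=F$ and $B_i=|\partial_iF|$. Put
\[
Z_i=Z-\Delta_i,\qquad M=\E Z^2,\qquad q=\E\trace[Z^4],\qquad\gamma=\E\trace[\Gamma_F(x)].
\]
Then
\begin{equation}\label{eq:split}
q=\|M\|_2^2+\E\|Z^2-M\|_2^2 .
\end{equation}
By symmetry, $\langle\|B_i\|_2\rangle=\langle\|B_i'\|_2\rangle=\sqrt\gamma$, so $\langle\|C_i\|_2\rangle\le4\sqrt\gamma$. Lemma \ref{lem:trace} with $W'=I_n$ and \eqref{eq:sandwich} show that, for any bounded random $W\in\HH_n^+$,
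\begin{equation}\label{eq:key}
\sum_i\E\trace[\Delta_iW\Delta_i]\le4\sqrt\gamma\,\big\langle N(W,C_i)\big\rangle .
\end{equation}

Consider the first term in \eqref{eq:split}. By \eqref{eq:N}, symmetry and $\sum_iB_i^2\preceq I_n$, we have $\langle N(M,C_i)\rangle\le4\|M\|_2$. Apply \eqref{eq:ES} to the centered matrix $ZM^{1/2}$, and then apply \eqref{eq:key}:
\[
\|M\|_2^2=\E\|ZM^{1/2}\|_2^2\le\frac12\sum_i\E\trace[\Delta_iM\Delta_i]\le8\sqrt\gamma\,\|M\|_2 .
\]
Hence $\|M\|_2^2\le64\gamma$.

For the second term, write $Z^2-Z_i^2=Z\Delta_i+\Delta_iZ_i$. By \eqref{eq:ES}, symmetry and \eqref{eq:key},
\begin{equation}\label{eq:second}
\E\|Z^2-M\|_2^2\le2\sum_i\E\trace[\Delta_iZ^2\Delta_i]\le8\sqrt\gamma\,\big\langle N(Z^2,C_i)\big\rangle .
\end{equation}
The matrices $B_i'$ are evaluated at different points, so we cannot sum their squares against $Z^4$. We first move the weight to the point $x^{(i)}$. Since $Z^2\preceq2Z_i^2+2\Delta_i^2\preceq2Z_i^2+8I_n$, the properties of $N$ give
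\[
N(Z^2,C_i)\le2N(Z^2,B_i)+4N(Z_i^2,B_i')+16\|B_i'\|_2 .
\]
The pairs $(Z,B_i)$ and $(Z_i,B_i')$ have the same law, and
\[
\big\langle N(Z^2,B_i)\big\rangle^2\le\E\trace\Big[Z^4\sum_iB_i^2\Big]\le q .
\]
Thus $\langle N(Z^2,C_i)\rangle\le6\sqrt q+16\sqrt\gamma$. Substituting in \eqref{eq:second} and \eqref{eq:split}, we get
\[
q\le192\gamma+48\sqrt{\gamma q}.
\]
It follows that $\sqrt q\le52\sqrt\gamma$, which proves \eqref{eq:four}.
\end{proof}

We turn to the converse. Its scalar ingredient is a function with a very small gradient that still fluctuates on the vertices of the cube. It is classical that nonconvex Lipschitz functions of $d$ signs can fluctuate on the scale $d^{1/4}$; see \cite[Section 1.3]{LT}. We need a smooth version with control of the Hessian. Below, dots denote derivatives along a line in a fixed real direction $\xi$.

\begin{lemma}\label{lem:scalar}
For each integer $L\ge1$ there is a smooth $w:[-1,1]^{L^2}\to\mathbb C$ with
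\begin{equation}\label{eq:w}
|w|\le1,\qquad|\nabla w(u)|^2\le\frac{19}{L^2}\sum_i(1-u_i^2),\qquad|\ddot w|\le\frac{16}{L}|\xi|^2,
\end{equation}
such that, for random signs $u$, every realization satisfies $|w(u)-\E w(u)|\ge1/3$.
\end{lemma}

\begin{proof}
Put
\[
\psi(t)=(1-t^2)^2,\qquad f(t)=-\psi(t)+\ii\,\frac{3t-t^3}{2},\qquad w(u)=\exp\Big(\frac1L\sum_if(u_i)\Big).
\]
On $[-1,1]$ we have $|f'|^2\le19\psi$ and $|f''|\le9$. Let $r=\frac1L\sum_i\psi(u_i)$. Then $|w|=e^{-r}\le1$ and $|\nabla w|^2\le19L^{-2}\sum_i\psi(u_i)$, which gives the second bound because $\psi(t)\le1-t^2$. Also,
\[
|\ddot w|=e^{-r}\,\bigg|\Big(\frac1L\sum_if'(u_i)\xi_i\Big)^2+\frac1L\sum_if''(u_i)\xi_i^2\bigg|
\le e^{-r}(19r+9)\frac{|\xi|^2}{L}\le\frac{16}{L}|\xi|^2 .
\]
At a vertex, $w(u)=\exp(\ii\sum_iu_i/L)$ has modulus one. Its mean is $\cos(1/L)^{L^2}$, which lies in $(0,e^{-1/2}]$, and $1-e^{-1/2}>1/3$.
\end{proof}

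We now place $L^4$ independent copies of $w$ in the first column of a matrix. Convexity is restored by a diagonal term that is constant on the vertices. A cutoff switches the column off in the interior of the cube, where its gradient would be too large.

\begin{prop}\label{prop:example}
For each integer $L\ge1$ there is a smooth $F_L\in\CC(L^6,L^4+1)$ with the following property. For random signs $x$, every realization of $F_L(x)-\E F_L(x)$ has eigenvalues $\lambda,-\lambda,0,\dots,0$ with $\lambda\ge L/156$.
\end{prop}

\begin{proof}
Divide $x\in[-1,1]^{L^6}$ into $L^4$ blocks $x^b$, each with $L^2$ coordinates, and put $w_b=w(x^b)$. Let $e_0,e_1,\dots,e_{L^4}$ be the standard basis of $\mathbb C^{L^4+1}$. For $a\in\mathbb C^{L^4}$, the matrix
\[
S(a)=\sum_{b\ge1}\big(a_b\,e_be_0^*+\overline{a_b}\,e_0e_b^*\big)
\]
has eigenvalues $|a|,-|a|,0,\dots,0$. Define
\begin{gather*}
K=\frac1LS(w_1,\dots,w_{L^4}),\qquad
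H=\frac{|x|^2}{L^3}\,e_0e_0^*+\sum_{b\ge1}\frac{|x^b|^2}{L}\,e_be_b^*,\\
\mu=\frac1{L^4}\sum_{i}(1-x_i^2),\qquad\chi=e^{-\mu},
\end{gather*}
and, with $I$ the identity matrix,
\[
\widetilde F=22H+\chi\,(2L\,I+K),\qquad F_L=\widetilde F/52 .
\]
By \eqref{eq:w},
\begin{equation}\label{eq:K}
\|K\|\le L,\qquad\sum_b|\nabla w_b|^2\le19L^2\mu .
\end{equation}

\emph{Convexity.} The second derivative of $\widetilde F$ in a direction $\xi$ is
\begin{equation}\label{eq:hessian}
22\ddot H+\ddot\chi\,(2LI+K)+2\dot\chi\dot K+\chi\ddot K .
\end{equation}
Fix a vector $\zeta=(\zeta_0,\zeta_1,\dots,\zeta_{L^4})$ and set
\[
P=\sum_{b\ge1}\frac{|\xi^b|^2}{L}\,|\zeta_b|^2,\qquad Q=\frac{|\xi|^2}{L^3}\,|\zeta_0|^2 .
\]
Then $\zeta^*\ddot H\zeta=2(P+Q)$. Since $\mu$ is concave, $\ddot\chi\ge\chi\dot\mu^2$. Since $2LI+K\succeq LI$, it follows that
\[
\ddot\chi\;\zeta^*(2LI+K)\zeta\ge\chi L\dot\mu^2|\zeta_0|^2 .
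\]
For the other two terms we use $|\zeta^*S(a)\zeta|\le2|\zeta_0|\sum_b|a_b||\zeta_b|$. By \eqref{eq:w} and the Cauchy--Schwarz inequality,
\[
|\zeta^*\ddot K\zeta|\le\frac{32}{L^2}\sum_b|\xi^b|^2|\zeta_0||\zeta_b|\le32\sqrt{PQ}\le16(P+Q).
\]
By \eqref{eq:K},
\[
|\zeta^*\dot K\zeta|\le\frac2L|\zeta_0|\sum_b|\nabla w_b|\,|\xi^b|\,|\zeta_b|\le2|\zeta_0|\sqrt{19\mu LP}.
\]
As $|\dot\chi|=\chi|\dot\mu|$ and $\chi\mu\le1/e$, this gives
\[
2|\dot\chi|\,|\zeta^*\dot K\zeta|\le\chi L\dot\mu^2|\zeta_0|^2+76\chi\mu P\le\chi L\dot\mu^2|\zeta_0|^2+28P .
\]
Altogether, the quadratic form of \eqref{eq:hessian} at $\zeta$ is at least
\[
44(P+Q)-28P-16(P+Q)\ge0 .
\]
So $\widetilde F$ is convex.

\emph{The gradient.} For a Hermitian family $(A_i)$, the quantity
\[
\Big\|\sum_iA_i^2\Big\|^{1/2}=\sup_{|\zeta|=1}\Big(\sum_i|A_i\zeta|^2\Big)^{1/2}
\]
is a norm. We may therefore treat separately the three terms of
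\[
\partial_i\widetilde F=22\,\partial_iH+(\partial_i\chi)(2LI+K)+\chi\,\partial_iK .
\]
First,
\[
\sum_i(\partial_iH)^2=\frac{4|x|^2}{L^6}\,e_0e_0^*+\sum_b\frac{4|x^b|^2}{L^2}\,e_be_b^*\preceq4I,
\]
so the first term contributes at most $44$. Next, $|\nabla\chi|\le2|x|/L^4\le2/L$ and $\|2LI+K\|\le3L$, so the second term contributes at most $6$. Finally, for $i$ in block $b$ we have $(\partial_iK)^2=L^{-2}|\partial_iw_b|^2(e_0e_0^*+e_be_b^*)$. By \eqref{eq:K},
\[
\chi^2\sum_i(\partial_iK)^2\preceq19\mu e^{-2\mu}I\preceq4I,
\]
so the third term contributes at most $2$. The total is $52$, and hence $\Gamma_{F_L}\preceq I$.

\emph{The spectrum.} On the vertices, $H$ is constant and $\chi=1$. Thus
\[
F_L-\E F_L=\frac1{52L}\,S\big((w_b-\E w_b)_b\big).
\]
By Lemma \ref{lem:scalar}, the vector $(w_b-\E w_b)_b$ has length at least $L^2/3$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:converse}}]
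Let $J=\{j:s_j\ge624\}$, which is an initial segment of $\{1,\dots,n\}$, possibly empty. For $j\in J$ put $L_j=\lfloor s_j/2\rfloor$. Then $\sum_{j\in J}(L_j^4+1)\le\sum_js_j^4\le n$. Let $D$ be the direct sum of the functions $F_{L_j}$, taken in disjoint sets of variables and padded by a zero block to size $n$. With one more variable $x_0$, define
\[
F=(D+x_0I_n)/\sqrt2 .
\]
This function is convex, and $\Gamma_F=(\Gamma_D+I_n)/2\preceq I_n$.

In block $j$, the nonzero eigenvalues of $D-\E D$ are $\pm\lambda^{(j)}$, where $\lambda^{(j)}\ge L_j/156\ge\max\{2,s_j/468\}$. The singular values of $\sqrt2Z$ are $\lambda^{(j)}+1$ and $\lambda^{(j)}-1$ for $j\in J$, and all the others equal $1$. So every singular value is at least $1$, and for $j\in J$ at least $j$ of them exceed $s_j/468$. Hence $\sigma_j(Z)\ge s_j/(624\sqrt2)\ge s_j/900$ for all $j$.
\end{proof}

\section{Application to spectrum estimates}\label{sec:app}

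The bound $(n/k)^{1/4}$ in Theorem \ref{thm:spectrum} follows at once from Theorem \ref{thm:upper}. For the bound in terms of $m$, we smooth $F$ until its finite differences are under control, and then estimate a Laplace transform.

The first lemma provides the Laplace transform estimate. Its semigroup representation and its use of symmetry follow \cite{PMT,HTS}. The new point is the factor $h$, which comes from Lemma \ref{lem:trace} and is needed for the exact order in part (b). Define
\[
h(\varepsilon)=\int_0^1\varepsilon^b\,db,\qquad0<\varepsilon\le1 .
\]
This function is increasing, $h\le1$, and $h(\varepsilon)\le1/\ln(1/\varepsilon)$ for $\varepsilon<1$.

\begin{lemma}\label{lem:mgf}
Let $G$ have dominated differences, and suppose that $\sum_i\E[\Delta_i^2\mid x]\preceq vI_n$ for all $x$, where $v>0$. Then for all $\theta\in\mathbb R$,
\[
\ln\E\trace\big[e^{\theta(G-\E G)}\big]\le\ln n+\frac{\theta^2v}{2}\,h(\varepsilon),\qquad
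\varepsilon=\min\big\{1,\ 4v^{-1/2}+|\theta|\big\}.
\]
\end{lemma}

\begin{proof}
Assume that $\E G=0$. Put
\[
\rho=e^{\theta G(x)},\qquad\rho_i=e^{\theta G(x^{(i)})},\qquad\varphi(\theta)=\E\trace[\rho].
\]
For a family $A=(A_i)$ of random Hermitian matrices and $0\le a\le1$, let
\[
\Phi_a(A)=\sum_i\E\trace\big[A_i\rho^aA_i\rho_i^{1-a}\big]=\big\langle\|\rho^{a/2}A_i\rho_i^{(1-a)/2}\|_2\big\rangle^2 .
\]
Expanding in eigenbases of $\rho$ and $\rho_i$ shows that $\Phi_a(A)$ is a nonnegative mixture of exponential functions of $a$. It is therefore log-convex in $a$.

\emph{Step 1: the derivative of $\varphi$.} Let $\E_i$ average over coordinate $i$, and define
\[
P_t=\prod_{i=1}^m\big(e^{-t}\,\mathrm{Id}+(1-e^{-t})\E_i\big),\qquad
\Delta_i^t=(P_tG)(x)-(P_tG)(x^{(i)}).
\]
We have $\frac d{dt}P_tG=-\sum_i\E[\Delta_i^t\mid x]$, and $P_tG\to0$ as $t\to\infty$. Integration in $t$ and symmetry give
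\[
\varphi'(\theta)=\E\trace[G\rho]=\frac12\int_0^\infty\sum_i\E\trace\big[\Delta_i^t(\rho-\rho_i)\big]\,dt .
\]
Insert $\rho-\rho_i=\theta\int_0^1\rho^a\Delta_i\rho_i^{1-a}\,da$ and apply the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:derivative}
|\varphi'(\theta)|\le\frac{|\theta|}2\int_0^\infty\!\!\int_0^1\Phi_a(\Delta^t)^{1/2}\,\Phi_a(\Delta)^{1/2}\,da\,dt .
\end{equation}

\emph{Step 2: the endpoints.} Let $P_t^{\hat\imath}$ be the product defining $P_t$ with the $i$th factor omitted, and let $V_i=\E[\Delta_i^2\mid x]$. Then $\Delta_i^t=e^{-t}P_t^{\hat\imath}\Delta_i$. Since $V_i\succeq0$, we also have $P_tV_i\succeq e^{-t}P_t^{\hat\imath}V_i$. Hence
\[
\sum_i\E\big[(\Delta_i^t)^2\mid x\big]\preceq e^{-2t}\sum_iP_t^{\hat\imath}V_i\preceq e^{-t}P_t\sum_iV_i\preceq e^{-t}vI_n .
\]
This bounds $\Phi_1(\Delta^t)$, which equals $\Phi_0(\Delta^t)$ by symmetry. By log-convexity,
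\begin{equation}\label{eq:endpoints}
\Phi_a(\Delta^t)\le e^{-t}v\,\varphi(\theta),\qquad0\le a\le1,\quad t\ge0 .
\end{equation}

\emph{Step 3: the midpoint.} By Lemma \ref{lem:trace} and symmetry, $\Phi_{1/2}(\Delta)\le\langle N(\rho^{1/2},C_i)\rangle^2$. Since $\|B_i'\|\le1$, \eqref{eq:N} gives
\[
N(\rho^{1/2},C_i)\le2N(\rho^{1/2},B_i)+2N(\rho_i^{1/2},B_i')+2\|\rho^{1/2}-\rho_i^{1/2}\|_2 .
\]
By \eqref{eq:N}, \eqref{eq:dom} and symmetry,
\[
\big\langle N(\rho_i^{1/2},B_i')\big\rangle^2=\big\langle N(\rho^{1/2},B_i)\big\rangle^2\le\varphi(\theta).
\]
Moreover, $\rho^{1/2}-\rho_i^{1/2}=\frac\theta2\int_0^1\rho^{a/2}\Delta_i\rho_i^{(1-a)/2}\,da$. So \eqref{eq:endpoints} with $t=0$ gives
\[
\big\langle\|\rho^{1/2}-\rho_i^{1/2}\|_2\big\rangle\le\frac{|\theta|}2\sqrt{v\varphi(\theta)} .
\]
Thus $\Phi_{1/2}(\Delta)^{1/2}\le(4+|\theta|\sqrt v)\sqrt{\varphi(\theta)}$. Together with \eqref{eq:endpoints}, this shows that $\Phi_{1/2}(\Delta)^{1/2}\le\varepsilon\sqrt{v\varphi(\theta)}$.

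\emph{Step 4: conclusion.} Log-convexity on $[0,\frac12]$ and on $[\frac12,1]$ gives
\[
\Phi_a(\Delta)^{1/2}\le\varepsilon^{2\min\{a,1-a\}}\sqrt{v\varphi(\theta)} .
\]
Substituting this and \eqref{eq:endpoints} in \eqref{eq:derivative}, we obtain $|\varphi'(\theta)|\le|\theta|\,v\,h(\varepsilon)\,\varphi(\theta)$. Now integrate from $0$ to $\theta$, using $\varphi(0)=n$ and the fact that $h(\varepsilon)$ is nondecreasing in $|\theta|$.
\end{proof}

The second lemma carries out the smoothing.

\begin{lemma}\label{lem:smooth}
Let $F\in\CC(m,n)$, $1\le k\le n/2$, $0<\delta\le1$ and $\theta>0$. With $\varepsilon=\min\{1,\sqrt{2\delta}+\theta\}$,
\begin{equation}\label{eq:master}
\E\Lambda_k(\pm Z)\le\frac\ell\theta+\frac{4\theta}\delta\,h(\varepsilon)+2\delta\sqrt m+\sqrt{2\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde x$ be another independent copy of $x$. Let $\tau_1,\dots,\tau_m$ be independent of each other and of $x,x',\tilde x$. Each $\tau_i$ equals $0$ with probability $1-\delta$, and is uniform on $[0,1]$ otherwise. Define
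\[
y_i=x_i+\tau_i(\tilde x_i-x_i),\qquad G(x)=\E[F(y)\mid x].
\]

\emph{Step 1: the differences of $G$.} Fix $i$, and let $f(t)$ be the value of $F$ at $y$ with $y_i$ replaced by $t$. With $y_i'=x_i'+\tau_i(\tilde x_i-x_i')$, the difference of $G$ is
\[
\Delta_i=\E\big[f(y_i)-f(y_i')\mid x,x_i'\big].
\]
By \eqref{eq:tangent}, $\Delta_i\preceq2B_i(x)$, where $B_i(x)=\E[\,|\partial_iF(y)|\mid x]$. Also $\sum_iB_i(x)^2\preceq\E[\Gamma_F(y)\mid x]\preceq I_n$. So $G$ has dominated differences.

Let $J'$ be the segment joining $x_i$ to $x_i'$, and $\tilde J$ the segment joining $x_i$ to $\tilde x_i$. Their union is an interval of length at most $2$ that contains $y_i$ and $y_i'$. Therefore
\[
\big(f(y_i)-f(y_i')\big)^2\preceq2\int_{J'}f'(t)^2\,dt+2\int_{\tilde J}f'(t)^2\,dt .
\]
Given $x$, the function $f$ is independent of $(x_i',\tilde x_i,\tau_i)$, and the two integrals have the same distribution. Hence
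\[
\E[\Delta_i^2\mid x]\preceq8\,\E\Big[\int_0^1f'\big(x_i+s(\tilde x_i-x_i)\big)^2ds\ \Big|\ x\Big]
\preceq\frac8\delta\,\E\big[(\partial_iF(y))^2\mid x\big].
\]
Summing over $i$, we see that Lemma \ref{lem:mgf} applies with $v=8/\delta$. By \eqref{eq:laplace},
\begin{equation}\label{eq:G}
\E\Lambda_k\big(\pm(G-\E G)\big)\le\frac\ell\theta+\frac{4\theta}\delta\,h(\varepsilon).
\end{equation}

\emph{Step 2: comparison of $G$ with $F$.} The vector $\E[y-x\mid x]=\frac\delta2(\E x-x)$ has length at most $\delta\sqrt m$. By \eqref{eq:tangent} and \eqref{eq:lip},
\begin{equation}\label{eq:Glower}
G(x)\succeq F(x)-\delta\sqrt m\,I_n .
\end{equation}
Given $(x,\tilde x,\tau)$, choose the $z_i$ independently, with $z_i=\tilde x_i$ with probability $\tau_i$ and $z_i=x_i$ otherwise. The conditional mean of $z$ is $y$, so Jensen's inequality gives $G(x)\preceq\E[F(z)\mid x]$. The vector $z$ arises from $x$ by resampling each coordinate independently with probability $\delta/2$, so the pair $(x,z)$ is exchangeable. Together with \eqref{eq:tangent}, this gives
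\begin{equation}\label{eq:Gupper}
\E G\preceq\E F,\qquad G(x)-F(x)\preceq\E[R\mid x],\qquad R:=\sum_i(z_i-x_i)\,\partial_iF(z).
\end{equation}
Given $z$, the coordinates $x_i$ are independent, and $|\E[z_i-x_i\mid z]|\le\delta$. So \eqref{eq:lip} and \eqref{eq:hoeffding}, applied conditionally on $z$, yield
\begin{equation}\label{eq:R}
\E\Lambda_k(R)\le\delta\sqrt m+\sqrt{2\ell}.
\end{equation}

\emph{Step 3: conclusion.} By \eqref{eq:Glower} and \eqref{eq:Gupper},
\[
Z\preceq(G-\E G)+\delta\sqrt m\,I_n,\qquad
-Z\preceq-(G-\E G)+\E[R\mid x]+\delta\sqrt m\,I_n .
\]
Since $\Lambda_k$ is monotone, subadditive and convex, \eqref{eq:G} and \eqref{eq:R} imply \eqref{eq:master}.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:spectrum}}]
(a) H\"older's inequality gives $\Lambda_k(\pm Z)\le(\trace[Z^4]/k)^{1/4}$, so the first bound follows from Theorem \ref{thm:upper}. If $\ell>m$, the second follows from $\|Z\|\le2\sqrt m$. If $\ell\le m$, use \eqref{eq:master} with $h\le1$, $\delta=(\ell/m)^{1/3}$ and $\theta=\frac12\sqrt{\ell\delta}$. The right side is then at most $6m^{1/6}\ell^{1/3}+\sqrt{2\ell}\le8m^{1/6}\ell^{1/3}$.

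(b) Put $s=1+\ell/\ln(2m)$. In view of (a), it suffices to prove the bound $Cm^{1/6}s^{1/3}$. Since $\|Z\|\le2\sqrt m$, we may assume that $m$ exceeds a large universal constant. Then $s\le m^{1/5}$. Choose
\[
\delta=(s/m)^{1/3}\le m^{-4/15},\qquad\theta=\sqrt{s\delta}\,\ln(2m)\le m^{-1/30}\ln(2m).
\]
For large $m$ we have $\varepsilon\le m^{-1/40}$, and so $h(\varepsilon)\le80/\ln(2m)$. The first two terms in \eqref{eq:master} add up to at most $321\sqrt{s/\delta}$. Furthermore, $\sqrt{s/\delta}=\delta\sqrt m=m^{1/6}s^{1/3}$ and $\sqrt{2\ell}\le\sqrt2\,m^{1/6}$. This proves (b).

(c) For integers $L,p\ge1$, take $p$ disjoint groups $x^{[1]},\dots,x^{[p]}$ of $L^6$ variables, and define
\[
F_{L,p}=\frac1{\sqrt p}\sum_{j=1}^pI^{\otimes(j-1)}\otimes F_L(x^{[j]})\otimes I^{\otimes(p-j)}.
\]
Then $F_{L,p}\in\CC(pL^6,(L^4+1)^p)$. By Proposition \ref{prop:example}, the largest eigenvalue of $\pm(F_{L,p}-\E F_{L,p})$ is always at least $\sqrt p\,L/156$. Suppose that
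\begin{equation}\label{eq:fit}
pL^6\le m,\qquad(L^4+1)^p\le n/k .
\end{equation}
The direct sum of $k$ copies of $F_{L,p}$, all in the same variables and padded by zeros, then belongs to $\CC(m,n)$. It satisfies $\Lambda_k(\pm Z)\ge\sqrt p\,L/156$.

If $\ell<\ln(2m)$, take $p=1$ and $L=\lfloor\min\{(n/k-1)^{1/4},m^{1/6}\}\rfloor$. Then $L\ge1$, \eqref{eq:fit} holds, and $L\ge c\,\omega(m,n,k)$.

If $\ell\ge\ln(2m)$, take $p=\lfloor\ell/\ln(2m)\rfloor$ and $L=\lfloor(m/p)^{1/6}\rfloor$. Since $\ell\le m$, we have $1\le p\le m$. Since $L^4+1\le2m$, \eqref{eq:fit} holds. Finally,
\[
\sqrt p\,L\ge\tfrac12m^{1/6}p^{1/3}\ge c\,\omega(m,n,k).
\]

It remains to prove \eqref{eq:tail}. The scalar function $x\mapsto\Lambda_k(F(x)-\E F)$ is convex and $1$-Lipschitz. A convex $1$-Lipschitz function of independent variables in $[0,1]$ exceeds its mean by $t$ with probability at most $e^{-t^2/2}$ \cite{Ledoux}, \cite[Theorem 6.10]{BLM}. Rescaling to $[-1,1]$ gives \eqref{eq:tail}.
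\end{proof}

We close by comparing these estimates with those for sums. By subadditivity of $\Lambda_k$, every $F\in\CC(m,n)$ satisfies
\[
\sum_{j=1}^k\lambda_j(\E F)\le\E\sum_{j=1}^k\lambda_j(F)\le\sum_{j=1}^k\lambda_j(\E F)+8\,k^{3/4}n^{1/4}.
\]
This has the same form as the estimates of \cite{Huang}. For affine $F$, the last term can be replaced by $k\sqrt{2\ln(n/k)}$. The two error terms are comparable when $k$ is a fixed proportion of $n$. For smaller $k$ they differ polynomially, and Theorem \ref{thm:spectrum}(c) shows that this is unavoidable.

The loss is tied to the matrix variance in \eqref{eq:gradient}. Suppose instead that $F$ is convex and $\sum_i\|\partial_iF\|^2\le1$. The operator norm on $\HH_n$ has Rademacher type $2$ with constant $C\sqrt{\ln(2n)}$. By the theorem of Ivanisvili, van Handel and Volberg \cite{IvHV}, its Enflo type $2$ constant has the same order. Apply this to the signs that choose between $x_i$ and $x_i'$. We obtain
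\[
\E\|Z\|^2\le C\ln(2n)\sum_i\E\|\Delta_i\|^2\le8C\ln(2n),
\]
because $\|\Delta_i\|\le2\max\{\|B_i\|,\|B_i'\|\}$.

One range of parameters is not completely settled. For $\ell\ge m$, the worst-case order of $\E\Lambda_k(\pm Z)$ is $\sqrt m$, by the bound $\|Z\|\le2\sqrt m$ and the example $F_{1,m}$. For $\ell\le m^{1/5}$, it is $\omega(m,n,k)$. In between, parts (a) and (c) of Theorem \ref{thm:spectrum} determine it only up to a factor $C(\ln 2m)^{1/3}$, and we have not closed this gap.

\end{document}
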